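# Equations and ideals of spherical varieties: bounds in terms of the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the degrees of the equations and syzygies of a polarized spherical variety in terms of its rank alone, independently of the group, the dimension and the singularities. For every $r$ there is a constant $C$ such that, on a projective spherical variety of rank $r$, the $d$-th power of an ample line bundle has a Koszul section ring if $d\ge C$, and has property $N_p$ if $d\ge C+p$. Invariant ideals on affine spherical varieties of rank $r$ satisfy the Briançon–Skoda theorem with exponent $C$. We also show that a commutative graded $G$-algebra is Koszul whenever its algebra of $U$-invariants is.

## 1. Introduction and statement of results

Let $G$ be a complex connected reductive group with Borel subgroup $B=TU$. A normal $G$-variety $X$ is **spherical** if it contains a dense $B$-orbit. The weights of the $B$-eigenvectors in $\mathbb C(X)$ form a lattice, whose rank is the **rank** of $X$. A toric variety has rank equal to its dimension, and a flag variety has rank $0$. If $X$ is affine, the highest weights of $\mathbb C[X]$ form its **weight monoid** $\mathcal S$, which consists of the lattice points in a cone of dimension $\operatorname{rk}X$.

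One would like to know how far this small combinatorial object controls the algebra $\mathbb C[X]$. The algebras with a given weight monoid are the points of the moduli scheme $\mathrm M_{\mathcal S}$ of Alexeev and Brion [AB05]. Papadakis and Van Steirteghem [PVS15] determined this scheme for spherical modules; see [BVS16, ACF18] for more general monoids. They work at its most degenerate point $X_0$. One of their tools is Kostant's theorem that, when $\mathcal S$ is free, $X_0$ is cut out by quadrics however large $G$ may be. Here we prove bounds independent of $G$ for all spherical varieties.

### 1.1. Main results

For an ample line bundle $\mathcal L$ on a projective variety $X$, put $R(X,\mathcal L)=\bigoplus_{n\ge0}H^0(X,\mathcal L^n)$ and
$$\operatorname{Tor}_p(X,\mathcal L)=\operatorname{Tor}_p^{\operatorname{Sym}H^0(X,\mathcal L)}(R(X,\mathcal L),\mathbb C).$$
The bundle $\mathcal L$ has **property $N_p$** if $\operatorname{Tor}_i(X,\mathcal L)$ vanishes in degrees $\ge i+2$ for all $i\le p$. A connected graded algebra $A$ is **Koszul** if $\operatorname{Tor}^A_i(\mathbb C,\mathbb C)$ is concentrated in degree $i$ for all $i$. We write $\overline I$ for the integral closure of an ideal $I$.

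**Theorem 1.1.** *For every $r\ge0$ there is an integer $C=C(r)$ with the following properties. Let $G$ be any connected reductive group and let $X$ be a spherical $G$-variety of rank at most $r$.*

*(a) If $X$ is projective and $\mathcal L$ is ample, then $R(X,\mathcal L^d)$ is Koszul for all $d\ge C$. In particular, $\mathcal L^d$ embeds $X$ as a projectively normal variety whose ideal is generated by quadrics.*

*(b) In the same situation, $\mathcal L^d$ has property $N_p$ for all $d\ge C+p$.*

*(c) If $X$ is affine and $I\subseteq\mathbb C[X]$ is a $G$-stable ideal, then $\overline{I^n}=I\cdot\overline{I^{n-1}}$ for all $n\ge C$. In particular, $\overline{I^{C+k-1}}\subseteq I^k$ for all $k\ge1$.*

Parts (a) and (b) reduce to the following statement about $\mathcal L$ itself.

**Theorem 1.2.** *For every $r\ge0$ there is an integer $C$ such that, for every projective spherical variety $X$ of rank at most $r$, every ample $\mathcal L$ and every $p\ge0$, the space $\operatorname{Tor}_p(X,\mathcal L)$ vanishes in degrees $\ge C(p+1)$.*

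These theorems cannot be obtained by degenerating to $X_0$.

**Example 1.3.** Let $X\subset\mathbb P^{a+2}$ be the join of a rational normal curve of degree $a$ and a line. It is spherical of rank $2$ for $\mathrm{SL}_2\times\mathbb C^\times$. Its section ring is $A=\bigoplus_{i,j}\operatorname{Sym}^{ai}\mathbb C^2\otimes\operatorname{Sym}^j\mathbb C^2$, graded by $i+j$. The first nonconstant $\mathrm{SL}_2$-invariant has degree $a+1$, and it is indecomposable in $A^U$. So both $A^U$ and $\mathbb C[X_0]$ need a generator of degree $a+1$.

Our main tool, proved in Section 2, is a criterion for dividing covariants (Theorem 2.5). We apply it to one color at a time, and then assemble the colors by a polyhedral argument.

The Appendix uses a different technique. It applies when $A^U$ is well behaved, and it does not require sphericity.

**Theorem 1.4.** *Let $A$ be a finitely generated commutative graded $G$-algebra with $A_0=\mathbb C$, and let $c\ge1$ be an integer. If $\operatorname{Tor}_i^{A^U}(\mathbb C,\mathbb C)$ vanishes in degrees $>ci$ for all $i$, then so does $\operatorname{Tor}^A_i(\mathbb C,\mathbb C)$. In particular, if $A^U$ is Koszul, then $A$ is Koszul.*

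For example, suppose that every vertex of the moment polytope of a polarized spherical variety $(X,\mathcal L)$ of rank $r$ is a highest weight of $H^0(X,\mathcal L)$. Then $R(X,\mathcal L)^U$ is the algebra of lattice points in the cone over an $r$-dimensional lattice polytope. By [BGT97, Theorem 1.3.3] its $d$-th Veronese subalgebra is Koszul for $d\ge\max(r,1)$. Hence so is $R(X,\mathcal L^d)$.

The constant in Theorem 1.1 is effective, but we do not obtain its optimal value. The ideal $(x_1^r,\dots,x_r^r)\subset\mathbb C[x_1,\dots,x_r]$ shows that $C(r)\ge r$. Our constant is linear in $r$ when the number of spherical roots is fixed. We do not know whether a linear bound holds in general.

Parts (a) and (b) are known for toric varieties [BGT97, HSS06] and for flag varieties [IM94, Bez95, BCR11]. Projective normality is known for several classes of wonderful varieties [CM04, BGM16]. Invariant ideals on spaces of matrices, and their integral closures, are described in [DEP80]. For arbitrary spherical varieties, the bounds we know of in the literature come from general results [ERT94, EL93, SB74, LT81] and grow with $\dim X$.

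### 1.2. Formal proof of Theorem 1.1

Theorem 1.2 is proved in Section 3.1. Proposition 3.1 then gives parts (a) and (b). Part (c) is proved in Section 4. We take for $C(r)$ the larger of the two constants.

### 1.3. Notations

We write $\Pi$ for the set of simple roots, $X_\alpha$ for a root operator and $V(\omega)$ for the irreducible module of highest weight $\omega$.

The **width** of a finite-dimensional $G$-module is the maximum of $|\langle\alpha^\vee,\eta\rangle|$ over its weights $\eta$ and over $\alpha\in\Pi$. On a module of width at most $\ell$ we have $X_\alpha^{\ell+1}=0$. The coefficients of a coroot on the simple coroots are at most $6$, so
$$\operatorname{width}V(\omega)\le 6\sum_{\alpha\in\Pi}\langle\alpha^\vee,\omega\rangle.\tag{1.1}$$

If a vector space $W$ acts on $N$ by commuting operators, $H_p(W;N)$ denotes the homology of the Koszul complex $\bigwedge^\bullet W\otimes N$. It equals $\operatorname{Tor}_p^{\operatorname{Sym}W}(N,\mathbb C)$ and is killed by $W$. Degrees on it are total degrees. We use two standard facts.

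* **(K1)** If $W=W_1\oplus W_2$, then $H_p(W;N)$ is filtered by subquotients of the spaces $\bigwedge^kW_2\otimes H_{p-k}(W_1;N)$. If $W_2$ acts by zero, then $H_p(W_1;N)$ is a direct summand of $H_p(W;N)$.
* **(K2)** If $\cdots\to N_1\to N_0\to N\to0$ is exact, then $H_p(W;N)$ is filtered by subquotients of the spaces $H_{p-k}(W;N_k)$.

## 2. A criterion for division

In this section $G/H$ is a spherical homogeneous space. We denote its weight lattice by $\Xi$, its set of spherical roots by $\Sigma\subset\Xi$, and its set of **colors** ($B$-stable prime divisors) by $\Delta$. Put $s=|\Sigma|$.

A quantity is **bounded** if it is bounded by a function of $s$. The constants $c,c_1,c_2,\dots$ are positive integers which depend only on $s$, and we take them nondecreasing in $s$.

Passing to a finite cover, we assume that $G$ is the product of a simply connected group and a torus. Let $\mathcal X$ be the character group of $G$.

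### 2.1. Generalities about colors

The ring $\mathbb C[G]$ is factorial. For $D\in\Delta$, let $f_D\in\mathbb C[G]$ be an equation of the preimage of $D$, chosen invariant under the connected center. Up to scalars, the $B\times H$-eigenvectors in $\mathbb C(G)$ are the functions
$$f_\lambda=\chi\prod_Df_D^{\lambda_D},\qquad \lambda=((\lambda_D),\chi)\in\widehat\Xi:=\mathbb Z^\Delta\times\mathcal X.$$
We write $\bar\lambda$ for the $B$-weight of $f_\lambda$. We identify $\Xi$ with the set of $\lambda$ for which $f_\lambda$ is $H$-invariant. Then $\Sigma\subset\mathbb Z^\Delta$. We also use $D$ for the corresponding basis vector of $\mathbb Z^\Delta$.

For $\lambda\in\widehat{\mathcal S}:=\mathbb N^\Delta\times\mathcal X$, the function $f_\lambda$ generates an irreducible module $V_\lambda\subset\mathbb C[G]$. Each $H$-eigenspace of $\mathbb C[G]$ is a multiplicity-free sum of such modules.

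A simple root **moves** $D$ if the corresponding minimal parabolic subgroup does not stabilize $D$. We recall the following facts from [Kno91], [Lun01, §§1–3] and [Tim11, §§19–22 and §30]. Part (b) is read off from the table of spherical roots.

**Proposition 2.1.**

*(a) The set $\Sigma$ is linearly independent and lies in $\mathbb Q_{\ge0}\Pi$. Putting $v(\lambda)=v(f_\lambda)$ identifies the $G$-invariant $\mathbb Q$-valued valuations of $\mathbb C(G/H)$ with the linear forms on $\Xi$ that are $\le0$ on $\Sigma$. Each of them extends to a $G$-invariant valuation of $\mathbb C(G)$.*

*(b) There is an absolute constant $c_0$ such that $\sum_{\alpha\in\Pi}|\langle\alpha^\vee,\sigma\rangle|\le c_0$ for all $\sigma\in\Sigma$. At most two simple roots in the support of $\sigma$ move a color.*

*(c) Every color is moved by at least one and at most $\max(2,s)$ simple roots. A simple root $\alpha$ moves at most two colors.*

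* *If it moves none, then $\langle\alpha^\vee,\bar\lambda\rangle=0$ for all $\lambda$.*
* *If it moves only $D$, then $\langle\alpha^\vee,\bar\lambda\rangle$ is the linear form $\lambda_D$ or $2\lambda_D$.*
* *If it moves $D$ and $D'$, then $\alpha\in\Sigma$ and $\langle\alpha^\vee,\bar\lambda\rangle=\lambda_D+\lambda_{D'}$. Moreover, $\sigma_D,\sigma_{D'}\le1$ for all $\sigma\in\Sigma$.*

**Lemma 2.2.**

*(a) If $V_\nu\subseteq V_\lambda V_\mu$, then $\lambda+\mu-\nu\in\mathbb Q_{\ge0}\Sigma$.*

*(b) The integers $\sigma_D$ are bounded, and so is the number of colors $D$ with $\sigma_D\ne0$ for some $\sigma\in\Sigma$. The widths of the modules $V_D$ are bounded.*

*(c) If $\gamma=\sum b_\sigma\sigma$ satisfies $|\langle\alpha^\vee,\gamma\rangle|\le1$ for all $\alpha\in\Pi$, then the numbers $b_\sigma$ and $\gamma_D$ are bounded.*

*Proof.* (a) The element $\lambda+\mu-\nu$ lies in $\Xi$. An invariant valuation of $\mathbb C(G)$ is constant on the nonzero vectors of an irreducible submodule. Hence $v(f_\nu)\ge v(f_\lambda)+v(f_\mu)$, and Proposition 2.1(a) applies.

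(b) At most $2s$ colors are moved by a root that moves two colors. For these, $-c_0-1\le\sigma_D\le1$. Any other color $D$ is the only one moved by some $\alpha$, so $\sigma_D$ equals $\langle\alpha^\vee,\sigma\rangle$ or half of it. Now use Proposition 2.1(b). The last assertion follows from (1.1) and Proposition 2.1(c).

(c) The integer matrix $(\langle\alpha^\vee,\sigma\rangle)$ has rank $s$ and bounded entries. Apply Cramer's rule and then (b). ∎

**Lemma 2.3.** *Let $X$ be an affine spherical variety with open orbit $G/H$ and weight monoid $\mathcal S$. Let $I\ne0$ be the ideal generated by $V_{\lambda_1},\dots,V_{\lambda_m}$, let $n\ge0$ and let $\nu\in\Xi\cap\widehat{\mathcal S}$. Then $V_\nu\subseteq\overline{I^n}$ if and only if*
$$\nu=\sum_ia_i\lambda_i+\xi-\gamma,\qquad a_i\in\mathbb Q_{\ge0},\quad\sum_ia_i=n,\quad\xi\in\mathbb Q_{\ge0}\mathcal S,\quad\gamma\in\mathbb Q_{\ge0}\Sigma.\tag{2.1}$$

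*Proof.* Elements $f$ of $\overline{I^n}$ satisfy $v(f)\ge n\min_iv(\lambda_i)$ for all invariant valuations $v$ that are nonnegative on $\mathbb C[X]$. Conversely, for $f\in\mathbb C[G/H]$ these inequalities imply $f\in\overline{I^n}$. Indeed, it suffices to check them along the $G$-stable prime divisors of the normalized blow-up of $I$.

By Proposition 2.1(a), the valuations in question are exactly the linear forms that are bounded below on the polyhedron described by (2.1). The minimum of such a form is $n\min_iv(\lambda_i)$. The lemma follows by convex duality. ∎

### 2.2. Dividing covariants

For $\mu\in\widehat\Xi\otimes\mathbb Q$ and $\Theta\subseteq\Sigma$, let $F_\mu^\Theta$ be the sum of the $V_\nu$, $\nu\in\widehat{\mathcal S}$, such that
$$\mu-\nu=\sum_{\sigma\in\Sigma}b_\sigma\sigma,\qquad b_\sigma\ge0\text{ for all }\sigma,\qquad b_\sigma>0\text{ for }\sigma\in\Theta.$$
Put $F_\mu=F^\emptyset_\mu$. These spaces are finite-dimensional. By Lemma 2.2(a) we have $F_{\mu'}F^\Theta_\mu\subseteq F^\Theta_{\mu+\mu'}$.

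If the $\mathcal X$-component of $\mu$ is not integral, then $F_\mu=0$. Otherwise that component only multiplies $F^\Theta_\mu$ by a unit. We may therefore ignore $\mathcal X$ in the remaining proofs of this section.

Fix $\Theta$ and a coset of $\mathbb Z^\Delta$ in $\mathbb Q^\Delta$. Put
$$\mathcal R=\bigoplus_{\mu\in\mathbb N^\Delta}F_\mu t^\mu,\qquad M=\bigoplus_\mu F^\Theta_\mu t^\mu,$$
where in the second sum $\mu$ runs over the elements of the coset with all $\mu_D\ge0$. Then $M$ is a torsion-free graded module over the domain $\mathcal R$. The ring $\mathcal R$ is a variant of the section rings of wonderful varieties studied in [CM04, Bri07].

Consider the pointed cone
$$\mathcal K=\{(\mu,\nu)\in\mathbb Q_{\ge0}^\Delta\times\mathbb Q_{\ge0}^\Delta:\ \mu-\nu\in\mathbb Q_{\ge0}\Sigma\}.$$
By the **coordinates** on its linear span we mean all the linear forms $\mu_D$, $\nu_D$ and $b_\sigma$. The algebra $\mathcal R^U$ is spanned by the elements $f_\nu t^\mu$ with $(\mu,\nu)\in\mathcal K$ integral. It is finitely generated, and hence so is $\mathcal R$.

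**Lemma 2.4.** *Let $D\in\Delta$ and $a\ge1$, and let $\mathfrak a\subset\mathcal R$ be the ideal generated by $V_{aD}t^{aD}$. Every $y=f_\nu t^\mu\in\mathcal R$ with $\mu_D>0$ lies in $\sqrt{\mathfrak a}$.*

*Proof.* A minimal prime $\mathfrak p$ over $\mathfrak a$ is $G$-stable. Choose a $G$-invariant valuation $v$ of $\mathbb C(G\times\mathbb A^\Delta)$ that is nonnegative on $\mathcal R$ and has center $\mathfrak p$; see [Tim11, §19]. Then $v(f_Dt^D)>0$.

Choose $k\ge1$ with $\gamma=k(\mu-\nu)\in\mathbb N\Sigma$. We have
$$y^k=f_{-\gamma}\prod_{D'}(f_{D'}t^{D'})^{k\mu_{D'}},$$
and $v(f_{-\gamma})\ge0$ by Proposition 2.1(a). Hence $v(y)>0$, that is, $y\in\mathfrak p$. ∎

**Theorem 2.5.** *There is a constant $c$ with the following property. Let $D$, $a$ and $\mathfrak a$ be as in Lemma 2.4, let $\ell\ge a$, and let $W,W'$ be $G$-modules of width at most $\ell$. Let*
$$\varphi:W'\otimes M\to W\otimes M$$
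*be $G$-equivariant, $\mathcal R$-linear and homogeneous of degree $aD$. Let $Z\subseteq W\otimes M_\mu$ be a $G$-submodule whose image in $\operatorname{coker}\varphi$ is killed by a power of $\mathfrak a$. If $\mu_D\ge c\ell$, then $Z\subseteq\operatorname{im}\varphi$.*

The proof uses the formula of Parthasarathy, Ranga Rao and Varadarajan [PRV67]. For dominant $\tau$ and $\omega$, the multiplicity of $V(\tau)$ in $W\otimes V(\omega)$ is
$$\dim\{x\in W_{\tau-\omega}:\ X_\alpha^{\langle\alpha^\vee,\omega\rangle+1}x=0\text{ for all }\alpha\in\Pi\}.\tag{2.2}$$

*Proof.* We first choose the constants. By Lemma 2.2(b), the cone $\mathcal K$ is the product of one of finitely many cones, depending only on $s$, and of rays $\mathbb Q_{\ge0}(D',D')$, one for each color $D'$ on which $\Sigma$ vanishes. So we can choose generators $e$ of the extremal rays of $\mathcal K$, with all coordinates integral, such that
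$$\sum_e\mu_D(e)\le c_1\quad\text{for every color }D.\tag{2.3}$$
By Lemma 2.2(c), there is $c_2$ with the following property. If $\gamma\in\mathbb Q\Sigma$ satisfies $|\langle\alpha^\vee,\gamma\rangle|\le4\ell$ for all $\alpha$, then all coordinates of $(-aD,\gamma-aD)$ have absolute value at most $c_2\ell$. Put $N=(c_2+1)\ell$ and $c=c_1(c_2+1)$.

It suffices to show that every highest weight vector $z\in Z$ lies in $\operatorname{im}\varphi$. Let $\tau$ be its weight. Choose $\nu_0$ such that $z$ has a nonzero component in $W\otimes V_{\nu_0}t^\mu$. Then $\tau-\bar\nu_0$ is a weight of $W$, and $\kappa_0=(\mu,\nu_0)$ lies in $\mathcal K$.

Write $\kappa_0$ as a nonnegative combination of the generators. By (2.3), some generator $e=(\mu_e,\nu_e)$ with $\mu_D(e)>0$ has coefficient at least $N$. Thus every coordinate that is positive on $e$ is at least $N$ at $\kappa_0$.

Put $y=f_{\nu_e}t^{\mu_e}$. For $k\ge0$, let $Z_k$ be the space of $U$-invariant vectors of weight $\tau+k\bar\nu_e$ in $W'\otimes M_{\mu-aD+k\mu_e}$.

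**Claim.** The dimension of $Z_k$ does not depend on $k$.

Consider the points $\kappa=(\mu-aD,\nu)$ in the span of $\mathcal K$ such that $\nu\in\mathbb Z^\Delta$ and $\tau-\bar\nu$ is a weight of $W'$. By (2.2), $\dim Z_k$ is a sum over those $\kappa$ for which $\kappa+ke$ indexes a summand of $M$. The term corresponding to $\kappa$ is
$$\dim\{x\in W'_{\tau-\bar\nu}:\ X_\alpha^{\langle\alpha^\vee,\bar\nu+k\bar\nu_e\rangle+1}x=0\text{ for all }\alpha\}.\tag{2.4}$$

For such a point $\kappa$, the element $\gamma=aD+\nu-\nu_0$ lies in $\mathbb Q\Sigma$. Its weight is $a\bar D+(\tau-\bar\nu_0)-(\tau-\bar\nu)$, so $|\langle\alpha^\vee,\gamma\rangle|\le4\ell$ for all $\alpha$. Since $\kappa-\kappa_0=(-aD,\gamma-aD)$, every coordinate that is positive on $e$ is at least $\ell$ at $\kappa$. The other coordinates of $\kappa+ke$ do not depend on $k$. Therefore the condition that $\kappa+ke$ indexes a summand of $M$ does not depend on $k$.

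Suppose this condition holds. If $\langle\alpha^\vee,\bar\nu_e\rangle=0$, the equation for $\alpha$ in (2.4) does not involve $k$. Otherwise $\alpha$ moves a color $D'$ with $\nu_{D'}(e)>0$. Then $\langle\alpha^\vee,\bar\nu\rangle\ge\nu_{D'}\ge\ell$, and the equation is vacuous for all $k\ge0$. This proves the Claim.

Multiplication by $y^k$ maps $Z_0$ injectively to $Z_k$, hence bijectively. By Lemma 2.4, $y^kz\in\operatorname{im}\varphi$ for some $k$. By complete reducibility, $y^kz$ has a preimage in $Z_k$, which we can write as $y^kz'$ with $z'\in Z_0$. Since $M$ is torsion-free, $z=\varphi(z')$. ∎

### 2.3. Two consequences

The next lemma is the multigraded form of a vanishing theorem of Green [Gre84]; compare [HSS06]. For completeness we give the proof.

**Lemma 2.6.** *Let $P=\bigotimes_{j\in J}\operatorname{Sym}V_j$, with its $\mathbb N^J$-grading, and let $\lambda\in\mathbb N^J$. Then $H_q(P_\lambda;P)$ vanishes in degree $\mu$ if $\mu_j\ge(q+1)\lambda_j+q$ for all $j$ with $\lambda_j>0$.*

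*Proof.* The factors with $\lambda_j=0$ only tensor the complex with a vector space, so we omit them. On the corresponding product of projective spaces, let $\mathcal M$ be the kernel of $P_\lambda\otimes\mathcal O\to\mathcal O(\lambda)$. The homology in question embeds in $H^1$ of $\bigwedge^{q+1}\mathcal M\otimes\mathcal O(\mu-(q+1)\lambda)$. This bundle is a summand of
$$\mathcal M^{\otimes(q+1)}\otimes\mathcal O(\mu-(q+1)\lambda).$$

Let $\mathcal M_j$ be the analogous kernel on the $j$-th factor. Then $\mathcal M$ is filtered by exterior products of bundles $\mathcal M_j$ and $\mathcal O(\lambda_j)$. So the displayed bundle is filtered by exterior products of bundles $\mathcal M_j^{\otimes k}(b)$ with $k\le q+1$ and $b\ge q$. Each $\mathcal M_j$ is $1$-regular, so $\mathcal M_j^{\otimes k}$ is $k$-regular [Laz04, Proposition 1.8.9]. Hence these bundles have no higher cohomology. ∎

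For $\lambda=((\lambda_D),\chi)\in\widehat{\mathcal S}$, put
$$P_\lambda=\mathbb C\chi\otimes\bigotimes_D\operatorname{Sym}^{\lambda_D}V_D.$$
Multiplication maps $P_\lambda$ to $F_\lambda$. The image contains $V_\lambda$ and lies in the same $H$-eigenspace as $V_\lambda$.

**Proposition 2.7.** *There is a constant $c_4\ge2$ with the following property. Let $\lambda\in\widehat{\mathcal S}$, $\mu\in\widehat\Xi\otimes\mathbb Q$ and $q\ge0$ satisfy $\mu_D\ge c_4(q+1)\lambda_D$ for all $D$. Then, for every $\Theta$, the Koszul complex*
$${\textstyle\bigwedge^{q+1}}P_\lambda\otimes F^\Theta_{\mu-(q+1)\lambda}\to{\textstyle\bigwedge^q}P_\lambda\otimes F^\Theta_{\mu-q\lambda}\to{\textstyle\bigwedge^{q-1}}P_\lambda\otimes F^\Theta_{\mu-(q-1)\lambda}$$
*is exact.*

*Proof.* Take $M$ for $\Theta$ and the coset of $\mu$. Apply Theorem 2.5 to the Koszul differential $\bigwedge^{k+1}V_D\otimes M\to\bigwedge^kV_D\otimes M$, with $a=1$ and with $Z$ the space of cycles of a given degree. The widths are at most $(k+1)\operatorname{width}V_D$. By Lemma 2.2(b), there is $c_3$ such that $H_k(V_D;M)$ vanishes in all degrees $\beta$ with $\beta_D\ge c_3(k+1)$.

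Let $P=\bigotimes_D\operatorname{Sym}V_D$. By (K1), the $k$-th term of the minimal free resolution of $M$ over $P$ is a sum of modules $P(-\beta)$ with $\beta_D<c_3(k+1)$ for all $D$. Put $c_4=c_3+2$. If $k\le q$ and $\lambda_D>0$, then
$$\mu_D-\beta_D\ge2(q+1)\lambda_D\ge(q+1)\lambda_D+q.$$
Lemma 2.6 and (K2) give $H_q(P_\lambda;M)_\mu=0$. ∎

For Theorem 1.1(c) we need to divide by the irreducible module $V_\lambda$, which can be much smaller than the image of $P_\lambda$.

**Proposition 2.8.** *There is a constant $c_5$ with the following property. Assume that every simple root lies in the support of a spherical root. If $\lambda\in\widehat{\mathcal S}$ and $\mu\in\widehat\Xi\otimes\mathbb Q$ satisfy $\mu_D\ge c_5\lambda_D$ for all $D$, then $F_\mu=V_\lambda\cdot F_{\mu-\lambda}$.*

*Proof.* Put $c_5=24(s+1)c$. We use induction on the number of colors with $\lambda_D\ne0$. If there are none, the statement is clear. Otherwise choose $D$ with $a=\lambda_D$ maximal, and write $\lambda=aD+\lambda'$.

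By Proposition 2.1(b), at most $2s$ simple roots move a color. By Proposition 2.1(c), each of them satisfies $\langle\alpha^\vee,\bar\lambda\rangle\le2a$. So $V_\lambda$ and $V_{\lambda'}$ have width at most $\ell=24(s+1)a$, by (1.1).

The embedding $V_\lambda\to V_{\lambda'}\otimes V_{aD}$ with $f_\lambda\mapsto f_{\lambda'}\otimes f_{aD}$ defines an $\mathcal R$-linear map $V_\lambda\otimes\mathcal R\to V_{\lambda'}\otimes\mathcal R$ of degree $aD$. At a point of $\operatorname{Spec}\mathcal R$ outside the zero set of $\mathfrak a$, its transpose is Cartan multiplication by a nonzero element of $V_{aD}^*$. This is injective, because $\mathbb C[G/U]$ is a domain. Hence the cokernel is killed by a power of $\mathfrak a$, and this remains true after tensoring with $M$.

Since $(\mu-\lambda')_D\ge c\ell$, Theorem 2.5 shows that
$$V_\lambda\otimes F_{\mu-\lambda}\to V_{\lambda'}\otimes F_{\mu-\lambda'}$$
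is surjective. This map commutes with the multiplication maps to $F_\mu$. By induction, $V_{\lambda'}F_{\mu-\lambda'}=F_\mu$. ∎

## 3. Proof of Theorem 1.2 and of Theorem 1.1(a), (b)

### 3.1. Proof of Theorem 1.2

We may assume that $\mathcal L$ is $G$-linearized. Then $A=R(X,\mathcal L)$ is the coordinate ring of an affine spherical $G\times\mathbb C^\times$-variety of rank at most $r+1$. We apply Section 2 to its open orbit. The degree is a linear form on $\Xi$ which vanishes on $\Sigma$.

Let $\lambda_1,\dots,\lambda_m$ be the highest weights of $A_1$. Since $\mathcal L$ is globally generated [Bri89], $A$ is finite over $\operatorname{Sym}A_1$. Hence $A_n$ lies in the integral closure of $(A_1A)^n$. In (2.1), comparison of degrees forces $\xi=0$. So the highest weights of $A_n$ are exactly the $\nu\in\Xi\cap\widehat{\mathcal S}$ that can be written as
$$\nu=\mu(a)-\sum_\sigma b_\sigma\sigma,\qquad\mu(a):=\sum_ia_i\lambda_i,\qquad a_i,b_\sigma\ge0,\qquad\sum_ia_i=n.\tag{3.1}$$
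In particular, $W=\bigoplus_iP_{\lambda_i}$ maps onto $A_1$. By (K1), it suffices to bound the degrees of $H_p(W;A)$. We do so by a Gröbner degeneration, as for toric rings [Stu96] and stable spherical varieties [AB06].

Call an expression (3.1) of $\nu$ **optimal** if $a$ is lexicographically smallest. There is a unique such expression $(a(\nu),b(\nu))$, because the possible $a$ form a polytope and $a$ determines $b$.

An expression fails to be optimal exactly when there is a linear relation among the $\lambda_i$ and the $-\sigma$ whose coefficients are nonnegative outside the support of $(a,b)$ and whose $a$-part is lexicographically negative. Optimality therefore depends only on the support, and the optimal supports form a simplicial complex $\mathcal T$ on $\{1,\dots,m\}\sqcup\Sigma$. The vectors indexed by a member of $\mathcal T$ are linearly independent, since otherwise a relation or its negative would contradict optimality. So members of $\mathcal T$ have at most $r+1$ elements.

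Filter $A$ by the lexicographic order on $a(\nu)$. By Lemma 2.2(a), the summands $V_{\nu'}$ of $P_{\lambda_i}\cdot V_\nu$ satisfy $a(\nu')\le a(\nu)+\epsilon_i$, where $\epsilon_i$ is the $i$-th unit vector. Thus $\operatorname{gr}A$ is a $\mathbb Q^m$-graded module over $\operatorname{Sym}W$, with $P_{\lambda_i}$ in degree $\epsilon_i$.

**Claim.** If $q\le p$ and $u\in\mathbb Q^m$ satisfies $u_i\ge c_4(p+1)$, then $H_q(P_{\lambda_i};\operatorname{gr}A)_u=0$.

We may assume $u\ge0$. Let $a$ run over the vectors in $u+\mathbb Z\epsilon_i$ with $a_i>0$. They all have the same support $J$. Since $u_i>p+1$, they include all degrees of $\operatorname{gr}A$ that enter the computation. Put
$$N=\bigoplus_a(\operatorname{gr}A)_a,\qquad N^\Theta=\bigoplus_a(F^\Theta_{\mu(a)})^H.$$
These are modules over $\operatorname{Sym}P_{\lambda_i}$. Let $\Theta_1,\dots,\Theta_h$ be the subsets $\Theta$ of $\Sigma$ with $J\cup\Theta\notin\mathcal T$. By (3.1) and the definition of $\mathcal T$, we have $N=N^\emptyset/\sum_jN^{\Theta_j}$. The sequence
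$$\cdots\to\bigoplus_{j<k}N^{\Theta_j\cup\Theta_k}\to\bigoplus_jN^{\Theta_j}\to N^\emptyset\to N\to0$$
is exact, as one checks on each summand $V_\nu$.

We have $\mu(u)_D\ge u_i(\lambda_i)_D$ for all $D$. The $H$-invariants form a direct summand of the complex in Proposition 2.7, so $H_k(P_{\lambda_i};N^\Theta)_u=0$ for all $k\le p$ and all $\Theta$. The Claim follows from (K2).

Put $C=(r+1)c_4+1$ and let $n\ge C(p+1)$. Suppose that $\bigwedge^pW\otimes\operatorname{gr}A$ is nonzero in a degree $u$ with $\sum u_i=n$. Then $u\ge a(\nu)$ coordinatewise, for some $\nu$ of degree $n-p$. Since $a(\nu)$ has at most $r+1$ nonzero entries, there is an $i$ with
$$u_i\ge\frac{n-p}{r+1}\ge c_4(p+1).$$
The summands of $W$ other than $P_{\lambda_i}$ do not change the $i$-th entry of the degree. By (K1) and the Claim, $H_p(W;\operatorname{gr}A)_u=0$. The filtration is finite in each degree, so $H_p(W;A)_n=0$. ∎

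### 3.2. Veronese subalgebras

The next proposition is proved by the methods of [ABH95, BCR11, PP05].

**Proposition 3.1.** *Suppose that $\operatorname{Tor}_k(X,\mathcal L)$ vanishes in degrees $\ge C(k+1)$ for all $k$. Then $R(X,\mathcal L^d)$ is Koszul for $d\ge C$, and $\mathcal L^d$ has property $N_p$ for $d\ge C+p$.*

*Proof.* Put $A=R(X,\mathcal L)$ and $S=\operatorname{Sym}A_1$. The $k$-th term of the minimal free resolution of $A$ over $S$ is a sum of modules $S(-\beta)$ with $\beta\le C(k+1)$.

Let $d\ge C+p$, $k\le i\le p$ and $j\ge i+2$. Then
$$jd-\beta-(i-k+1)d\ge(k+1)(d-C)\ge i-k.$$
Lemma 2.6 and (K2) give $H_i(S_d;A)_{jd}=0$. By (K1), the same vanishing holds for the image of $S_d$ in $A_d$, and then for $A_d$ itself. This is property $N_p$.

Now let $d\ge C$, and let $S'$ and $A'$ be the $d$-th Veronese subalgebras of $S$ and $A$. The algebra $S'$ is Koszul. The $S'$-module $\bigoplus_nS_{nd-\beta}$ is generated in degree $\lceil\beta/d\rceil\le k+1$ and has a linear resolution [ABH95]. Hence $\operatorname{Tor}^{S'}_b(A',\mathbb C)$ lives in degrees $\le b+1$ for all $b$.

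Tensor the linear resolution of $\mathbb C$ over $S'$ with $A'$. This gives a linear complex $K$ of free $A'$-modules. The kernel of the augmentation $K\to\mathbb C$ has finite-dimensional $b$-th homology, in degrees $\le b+1$. Let $t_i$ be the top degree of $\operatorname{Tor}_i^{A'}(\mathbb C,\mathbb C)$. It follows that
$$t_i\le\max\Bigl(i,\ \max_{0\le b<i}(t_{i-1-b}+b+1)\Bigr).$$
By induction $t_i\le i$, so $A'$ is Koszul. ∎

## 4. Proof of Theorem 1.1(c)

We first reduce to the case where every simple root lies in the support of a spherical root. Let $Q\supseteq B$ be the parabolic subgroup whose Levi subgroup $L$ has as simple roots the union of these supports, and let $U_Q$ be its unipotent radical. Put $V'_\lambda=V_\lambda^{U_Q}$. Then $\mathbb C[X]^{U_Q}=\bigoplus_{\lambda\in\mathcal S}V'_\lambda$ is the coordinate ring of an affine spherical $L$-variety $X'$ with weight monoid $\mathcal S$.

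Choose a dominant cocharacter $\zeta$ with centralizer $L$. Then $V'_\lambda$ is the top $\zeta$-weight space of $V_\lambda$. By Lemma 2.2(a), all summands of $V_\lambda V_\mu$ have top $\zeta$-weight $\langle\zeta,\lambda+\mu\rangle$. Taking this weight space, we find that
$$V_\nu\subseteq V_\lambda V_\mu\iff V'_\nu\subseteq V'_\lambda V'_\mu.$$
The differences $\lambda+\mu-\nu$ for these triples generate the cone $\mathbb Q_{\ge0}\Sigma$ [Kno91, Lemma 5.1]. So $X$ and $X'$ have the same spherical roots. Moreover, $I\mapsto I^{U_Q}$ is a bijection between stable ideals. It preserves products, and by Lemma 2.3 it preserves integral closures. We may therefore replace $(G,X)$ by $(L,X')$.

Let $I\ne0$ be generated by $V_{\lambda_1},\dots,V_{\lambda_m}$. Let $n\ge(r+1)c_5$ and let $V_\nu\subseteq\overline{I^n}$. Write $\nu$ as in (2.1). By Carathéodory's theorem we may assume that at most $r+1$ of the $a_i$ are nonzero. Then $a_i\ge c_5$ for some $i$.

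Put $\mu=\sum_ja_j\lambda_j+\xi$. Then $\mu_D\ge c_5(\lambda_i)_D$ for all $D$. We apply Proposition 2.8 and take $H$-invariants, which gives
$$V_\nu\subseteq(F_\mu)^H=V_{\lambda_i}\cdot(F_{\mu-\lambda_i})^H.$$
By Lemma 2.3, $(F_{\mu-\lambda_i})^H\subseteq\overline{I^{n-1}}$. Hence $\overline{I^n}\subseteq I\cdot\overline{I^{n-1}}$. The opposite inclusion always holds. ∎

## Appendix: Koszulness and $U$-invariants

We prove Theorem 1.4. The argument adapts Blum's theorem on diagonal subalgebras [Blu01] to generators of unequal weights.

The algebras below are commutative and finitely generated. They are graded by nonnegative rational numbers, with degree zero part $\mathbb C$. For a graded $S$-module $N$, let $t_i(N)$ be the top degree of $\operatorname{Tor}^S_i(N,\mathbb C)$, and put $\operatorname{reg}_SN=\sup_i(t_i(N)-i)$. For any left resolution $N_\bullet\to N$ we have
$$t_i(N)\le\max_{k\le i}t_{i-k}(N_k).\tag{A.1}$$

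**Lemma A.1.** *Assume $\operatorname{reg}_S\mathbb C\le0$, and let $w$ be an additional $\mathbb N$-grading of $S$. Then $\operatorname{reg}_SS_{w\ge m}\le m$ for all $m\ge0$.*

*Proof.* Write $S_j$ for the part with $w=j$. Then $S_0$ is an algebra retract of $S$. By [Her77], for every graded $S_0$-module $N$,
$$\operatorname{Tor}^S(N,\mathbb C)\cong\operatorname{Tor}^{S_0}(N,\mathbb C)\otimes\operatorname{Tor}^S(S_0,\mathbb C).$$
Taking $N=\mathbb C$ gives $\operatorname{reg}_SS_0\le0$. Hence $\operatorname{reg}_SN\le\operatorname{reg}_{S_0}N$ for all such $N$.

For $k\ge1$, the generators of the $k$-th term of the minimal $S$-resolution of $S_0$ have degree $\le k$ and $w\ge1$. For $j\ge1$, take the part $w=j$ of this resolution. It resolves $S_j$ by shifts of modules $S_{j'}$ with $j'<j$. By (A.1) and induction on $j$, we get $\operatorname{reg}_{S_0}S_j\le j$. So $\operatorname{reg}_S(S/S_{w\ge m})\le m-1$, and the lemma follows. ∎

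**Lemma A.2.** *Let $S$ be graded by $(d,w,u)\in\mathbb Q_{\ge0}\times\mathbb N\times\mathbb N$. Assume that it is generated by elements with $u=0$ and $d>0$, together with elements of degree $(0,0,1)$. If $\operatorname{reg}_S\mathbb C\le0$ for the grading $d+u$, then the subalgebra $S'=S_{w=u}$ satisfies $\operatorname{reg}_{S'}\mathbb C\le0$ for the grading $d$.*

*Proof.* For a graded $S$-module $N$ and $e\in\mathbb Z$, let $N\langle e\rangle$ be its part with $u-w=e$. This defines an exact functor to $S'$-modules. If $g$ is a free generator of degree $(d_g,w_g,u_g)$, then $(Sg)\langle e\rangle$ is $S\langle e'\rangle$ shifted by $d_g$, where $e'=e+w_g-u_g$.

We claim that, over $S'$,
$$t_i(S\langle e\rangle)\le i+\max(0,-e).\tag{A.2}$$
We use induction on $i$. For each $i$ we treat $e\ge0$ first.

If $e\ge0$, then $S\langle e\rangle=S_{u\ge e}\langle e\rangle$. By Lemma A.1, a generator $g$ of the $k$-th term of the minimal resolution of $S_{u\ge e}$ satisfies $u_g\ge e$ and $d_g+u_g\le k+e$. Hence $d_g+\max(0,-e')\le k$. For $k=0$, the generator has degree $(0,0,e)$, so $(Sg)\langle e\rangle$ is free. Now (A.1) and the induction hypothesis give (A.2).

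If $e=-m<0$, then $S\langle e\rangle=S_{w\ge m}\langle e\rangle$. In this case the generators satisfy $w_g\ge m$ and $d_g+u_g\le k+m$. Hence $d_g+\max(0,-e')\le k+m$. For $k=0$ we have $u_g=0$, so $e'\ge0$, a case already treated. Again (A.1) gives (A.2).

Finally, apply the functor $\langle0\rangle$ to the minimal $S$-resolution of $\mathbb C$. The generators of its $k$-th term satisfy $d_g+\max(0,-e')\le d_g+u_g\le k$. By (A.1) and (A.2), $t_i(\mathbb C)\le i$ over $S'$. ∎

*Proof of Theorem 1.4.* By [Pop86], $A$ has a filtration, finite in each degree, such that
$$\operatorname{gr}A\cong\bigoplus_\lambda(A^U)_\lambda\otimes V(\lambda),$$
with the Cartan product on the second factors. Filtering the bar complex, we see that it suffices to treat $\operatorname{gr}A$.

Let $\omega_1,\dots,\omega_l$ be the fundamental weights of the simply connected cover of the derived group of $G$. The algebra $R=\bigoplus_{u\in\mathbb N^l}V(\sum_ju_j\omega_j)$ is Koszul for the grading $\sum_ju_j$; see [IM94] and [BK05, Theorem 3.5.3].

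Grade $A^U\otimes R$ by the degree $n$ on $A$, by the numbers $w_j=\langle\alpha_j^\vee,\lambda\rangle$ and by the $u_j$. Let $S^{(j)}$ be the subalgebra on which $w_1=u_1,\dots,w_j=u_j$. Then $S^{(0)}=A^U\otimes R$ and $S^{(l)}\cong\operatorname{gr}A$. Put
$$d_j=n/c+u_{j+1}+\dots+u_l.$$

We show by induction that $\operatorname{reg}_{S^{(j)}}\mathbb C\le0$ for the grading $d_j$. For $j=0$ this is the Künneth formula. Since Cartan products are surjective, $S^{(j-1)}$ is generated by elements with $u_j=0$ and by $1\otimes V(\omega_j)$. So Lemma A.2 applies to it, with the gradings $(d_j,w_j,u_j)$, and gives the induction step. The case $j=l$ is the theorem. ∎
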